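\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Hd}{\mathcal H^d_\infty}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{Cap}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Approximation on compact sets by solutions of parabolic and
subelliptic equations: Hausdorff content criteria and a summed Harnack
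inequality\thanks{2020 {\it Mathematics Subject Classification}. Primary 41A30;
Secondary 35H10, 35K05, 31B35, 28A78.
{\it Key words and phrases}. Hausdorff content, Vitushkin's criterion, heat
equation, H\"ormander operator, homogeneous group, Kato's inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $L=X_1^2+\cdots+X_m^2+X_0$ be a left-invariant homogeneous H\"ormander
operator on a homogeneous group of homogeneous dimension $N\ge3$, such as the
heat operator, the Kolmogorov operator or a sub-Laplacian. We determine which
functions can be approximated on an arbitrary compact set $K$ by solutions of
$Lh=0$ defined near $K$. Let $s\in[0,2)$ and $d=N-2+s$. A compactly supported
function $f$ in the VMO, little H\"older or little Zygmund space of order $s$ is
approximable in the norm of that space if and only if, for some constant $A$,
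\[
|\langle Lf,\vp_{x,r}\rangle|\le A\,\Hd(B(x,r)\setminus K)
\quad\text{for all $x$ and all $r\in(0,1]$},
\]
where $\vp_{x,r}$ are the translates and dilates of one bump function and $\Hd$
is the Hausdorff content. All such $f$ with $Lf=0$ in the interior of $K$ are
approximable if and only if the boundary points at which the complement of $K$
has zero $\Hd$-density form a set of $\sigma$-finite $\cH^d$ measure. We also
characterize the uniformly approximable functions in terms of the capacity of
$L$.

\setlength{\parindent}{1.2em}
These results carry the criteria of Mateu--Orobitg, Mazalov and Paramonov beyond
elliptic equations. The main new tool is an inequality for potentials of signed
densities: the errors in Harnack's inequality, taken without time lag, are
summable over a net of balls. By duality, it replaces the matching of moments in
Vitushkin's scheme.}
\end{minipage}
\end{center}

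\tableofcontents

\section{Introduction and Main Results}

Let $\G$ be a \emph{homogeneous group}, that is, a connected and simply connected
nilpotent Lie group with a family $\{\delta_r\}_{r>0}$ of automorphic dilations;
see \cite{FS}. We identify $\G$ with its Lie algebra by the exponential map. A
\emph{homogeneous H\"ormander operator} on $\G$ and its transpose are given by
\begin{equation}\label{eq-L}
L:=\sum_{j=1}^mX_j^2+X_0,\qquad L^*=\sum_{j=1}^mX_j^2-X_0,
\end{equation}
where the real left-invariant vector fields $X_0,\dots,X_m$ generate the Lie
algebra, $X_1,\dots,X_m$ are homogeneous of degree $1$, and $X_0$ is homogeneous
of degree $2$ or is zero. We assume that the homogeneous dimension $N$ of $\G$ is
at least $3$. This excludes only operators on the line and elliptic operators in
the plane. Examples are the heat operator $\Delta-\partial_t$ on $\R^{n+1}$, with
$N=n+2$, the Kolmogorov operator $\Delta_v+v\cdot\nabla_x-\partial_t$ on
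$\R^{2n+1}$, with $N=4n+2$, and the sub-Laplacians and heat operators of Carnot
groups.

Fix a symmetric and subadditive homogeneous norm $|\cdot|$ on $\G$ (see
\cite{HS}), and let $B(x,r)$ denote the open balls of the left-invariant metric
$\rho(x,y):=|y^{-1}x|$. For $d>0$, the \emph{Hausdorff content} of $E\subset\G$ is
\[
\Hd(E):=\inf\Big\{\sum_ir_i^d:\ E\subset\bigcup_iB(x_i,r_i)\Big\},
\]
and $\cH^d$ is the corresponding Hausdorff measure. For the heat operator these
are the parabolic content and measure.

Given a compact set $K$ and a norm, qualitative approximation theory asks two
questions.
\begin{enumerate}
\item[(A)] Which functions $f$ are limits of functions $h$ that solve $Lh=0$ in
neighborhoods of $K$?
\item[(B)] For which $K$ is the obvious necessary condition, $Lf=0$ in the
interior $K^\circ$, also sufficient?
\end{enumerate}
For the Cauchy--Riemann operator and the uniform norm, A. G. Vitushkin \cite{Vi}
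answered both by means of analytic capacity. Later, A. G. O'Farrell \cite{OF}
found that Hausdorff content plays the same role in H\"older norms. For the
Laplacian and other elliptic operators, question (B) in H\"older and BMO norms was
treated by J. Verdera \cite{Ve}, J. Mateu and J. Verdera \cite{MV}, J. Mateu and
J. Orobitg \cite{MO}, and J. Mateu, Y. Netrusov, J. Orobitg and J. Verdera
\cite{MNOV}. Capacitary answers to (A) for harmonic functions, in the uniform norm
and in H\"older norms of order less than one, are due to M. Ya. Mazalov
\cite{Ma12,Ma13}. They were extended to second order elliptic operators with
constant complex coefficients by P. V. Paramonov \cite{Pa18}, for orders in
$(0,1)\cup(1,2)$, and by M. Ya. Mazalov \cite{Ma20}, for the uniform norm. The
survey \cite{MPF} gives a fuller history.

Much less is known without ellipticity. For parabolic equations there are theorems
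of Runge type, in which $f$ already solves the equation near $K$; see B. F. Jones
\cite{Jo}, P. M. Gauthier and N. Tarkhanov \cite{GT}, and A. Enciso,
M. \'A. Garc\'ia-Ferrero and D. Peralta-Salas \cite{EGP}. Removable sets for BMO
and H\"older caloric functions were described through parabolic Hausdorff content
by J. Hern\'andez, J. Mateu and L. Prat \cite{HMP}. In the uniform norm, abstract
potential theory gives answers in terms of balayage and fine harmonicity; see
A. Debiard and B. Gaveau \cite{DG} and J. Bliedtner and W. Hansen \cite{BH}. To
our knowledge, neither (A) nor (B) has been answered in H\"older or BMO norms for
any non-elliptic operator of the form \eqref{eq-L}, the heat operator included,
and no capacitary answer to (A) is known for these operators in the uniform norm.
Our aim is to supply these answers.

The obstacle is the following. In Vitushkin's scheme, $Lf$ is cut into pieces
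supported in small balls, and each piece is replaced by a multiple of a measure
that lives outside $K$. If the moments agree up to degree $j$, the potential of
the difference decays like $\rho^{1-N-j}$. These errors are absolutely summable
only when $j\ge2$, whereas one free multiple can match only the total mass. In the
elliptic theory this gap is closed either by spectral synthesis in Euclidean
function spaces \cite{MO,MNOV} or by elaborate geometric groupings of the pieces
\cite{Ma12,Ma20}. For \eqref{eq-L} there are further difficulties. The fundamental
solution need not be symmetric, it may vanish on a half-space, and Harnack's
inequality may hold only with a time lag.

We do not match any moments. All the multiples are chosen at once by the
Hahn--Banach theorem, and the dual statement to be proved is
\begin{equation}\label{eq-intro}
\sum_{z}\Big(\sup_{B(z,a)}|u|-2\inf_{B(z,a)}|u|\Big)_+
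\le C_a\sum_z\|L^*u\|_{L^\infty(B(z,1))},
\end{equation}
where $z$ runs over a unit net and $u$ is a potential of arbitrary sign; see
Proposition \ref{prop-harnack}. The reason for \eqref{eq-intro} is that, up to a
summable error, $u$ agrees near each $z$ with a polynomial solution of degree at
most two. Such a polynomial is either almost constant on $B(z,a)$ or changes sign
within a bounded distance of $z$. Each change of sign contributes to the measure
$L^*|u|$, whose total mass is controlled by Kato's inequality.

To state the results, let $\cP_j$ be the space of polynomials on $\G$ of
homogeneous degree at most $j$. For $s\in[0,2)$ and $f\in L^1_{\rm loc}(\G)$, put
\begin{gather*}
\osc(f;B):=\inf_{p\in\cP_1}\fint_B|f-p|,\qquad
\|f\|_{(r)}:=\sup_{x\in\G}\fint_{B(x,r)}|f|,\\
\omega_s(f,r):=\sup_{x\in\G}\,\sup_{0<t\le r}t^{-s}\osc(f;B(x,t)),\qquad
\|f\|_{\lambda^s}:=\|f\|_{(1)}+\omega_s(f,1).
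\end{gather*}
The space $\lambda^s$ consists of all $f$ with $\|f\|_{\lambda^s}<\infty$ and
$\omega_s(f,r)\to0$ as $r\to0$. This is Campanato's description of local VMO when
$s=0$, of the little H\"older space of the metric $\rho$ when $s\in(0,1)$, of the
little Zygmund space when $s=1$, and of the little $C^{1,s-1}$ space when
$s\in(1,2)$; compare \cite[Chapter 5]{FS}. Only the definition above will be used.
Let $H_s(K)$ be the closure in $\lambda^s$ of
\[
\{h\in\lambda^s:\ Lh=0\text{ in a neighborhood of }K\}.
\]
Whether $f\in\lambda^s$ belongs to $H_s(K)$ depends only on the values of $f$ near
$K$.

Fix a non-negative $\vp\in C_c^\infty(B(0,1))$ with $\vp(x^{-1})=\vp(x)$ and
$\int\vp=1$, and write
\[
\vp_{x,r}(y):=\vp(\delta_{1/r}(x^{-1}y)),\qquad
\langle Lf,\vp_{x,r}\rangle=\int_\G f\,L^*\vp_{x,r}.
\]
Our first theorem answers question (A).

\begin{thm}\label{thm-A}
Let $s\in[0,2)$ and $d:=N-2+s$. For a compact set $K\subset\G$ and a compactly
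supported $f\in\lambda^s$, the three conditions below are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $f\in H_s(K)$;
\item[{\rm(ii)}] for all $x\in\G$ and $r\in(0,1]$,
\[
|\langle Lf,\vp_{x,r}\rangle|\le C\,\omega_s(f,r)\,\Hd(B(x,r)\setminus K),
\]
where $C$ is a constant that does not depend on $f$ or $K$;
\item[{\rm(iii)}] there exist $A>0$, $k\ge1$ and a sequence of radii $r_j\to0$
such that, for all $x\in\G$ and all $j$,
\[
|\langle Lf,\vp_{x,r_j}\rangle|\le A\,\Hd(B(x,kr_j)\setminus K).
\]
\end{enumerate}
\end{thm}

\begin{rem}
For the Laplacian and non-integer $s$, criteria of this type are in
\cite{Ma13,Pa18}. Condition (iii) involves only one sequence of scales, however
sparse, and has no factor tending to zero. We have not found this form in the
literature even for the Laplacian. The idea of testing against a single bump
function goes back to P. V. Paramonov \cite{Pa95}.
\end{rem}

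The answer to question (B) is purely metric. Define the set of \emph{thin boundary
points} by
\[
\cT_d(K):=\Big\{x\in\partial K:\ \lim_{r\to0}r^{-d}\,\Hd(B(x,r)\setminus K)=0\Big\}.
\]

\begin{thm}\label{thm-B}
Let $s\in[0,2)$ and $d:=N-2+s$. For a compact set $K\subset\G$, the two conditions
below are equivalent:
\begin{enumerate}
\item[{\rm(i)}] every compactly supported $f\in\lambda^s$ with $Lf=0$ in $K^\circ$
belongs to $H_s(K)$;
\item[{\rm(ii)}] $\cT_d(K)$ has $\sigma$-finite $\cH^d$ measure.
\end{enumerate}
\end{thm}

For the Laplacian, this corresponds to the criteria of \cite{Ve,MO,MNOV}, which
are phrased in terms of lower Hausdorff content.

In the uniform norm, the content has to be replaced by a capacity. Let $\Gamma$ be
the homogeneous fundamental solution of $-L$ (see Subsection \ref{s2.1}), and let
$Ug(x):=\int\Gamma(y^{-1}x)g(y)\,dy$. For a bounded open set $W$, put
\[
\capa(W):=\sup\Big\{\int g:\ 0\le g\in C_c^\infty(W),\ \|Ug\|_\infty\le1\Big\}.
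\]
Up to normalization, this is the Newtonian capacity for the Laplacian and the
thermal capacity for the heat operator. Let $\omega(f,r)$ be the modulus of
continuity of $f$ with respect to $\rho$.

\begin{thm}\label{thm-U}
For a compact set $K\subset\G$ and $f\in C_c(\G)$, the three conditions below are
equivalent:
\begin{enumerate}
\item[{\rm(i)}] $f$ is a uniform limit on $K$ of functions that solve $Lh=0$ in
neighborhoods of $K$;
\item[{\rm(ii)}] for all $x\in\G$ and $r>0$,
\[
|\langle Lf,\vp_{x,r}\rangle|\le C\,\omega(f,r)\capa(B(x,r)\setminus K),
\]
where $C$ is a constant that does not depend on $f$ or $K$;
\item[{\rm(iii)}] there exist $k\ge1$ and positive sequences $r_j\to0$ and
$\eps_j\to0$ such that, for all $x\in\G$ and all $j$,
\[
|\langle Lf,\vp_{x,r_j}\rangle|\le\eps_j\capa(B(x,kr_j)\setminus K).
\]
\end{enumerate}
\end{thm}

\begin{rem}
Because it rests on Kato's inequality, our method needs a scalar second order
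operator with real coefficients. In particular, it does not recover the results of
\cite{Pa18,Ma20} for complex coefficients. At $s=1$ we treat the Zygmund norm, and
not the Lipschitz norm.
\end{rem}

Section \ref{s2} collects estimates for potentials and proves \eqref{eq-intro}
together with its dual form. Theorems \ref{thm-A} and \ref{thm-U} are proved in
Section \ref{s3}, and Theorem \ref{thm-B} in Section \ref{s4}. Section \ref{s5}
contains applications to nowhere dense sets, to bi-Lipschitz and time reversal
invariance, and to cylinders.

We close with some conventions. All functions are real-valued. Haar measure is
normalized so that $|B(x,r)|=r^N$, and $B_r:=B(0,r)$. Integrable functions are
identified with measures, and $\|\mu\|$ is the total variation of $\mu$. We write
$\alpha\ls\beta$ for $\alpha\le C\beta$, where $C$ depends only on $\G$, $L$,
$|\cdot|$, $\vp$, $s$ and, where they occur, the parameters $a$, $k$ and $j$. We
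fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, define
$\chi_{x,r}$ in the same way as $\vp_{x,r}$, and put $\chi_R:=\chi_{0,R}$. Unless
stated otherwise, $s\in[0,2)$ and $d=N-2+s$.

\section{Preliminaries and Basic Tools}\label{s2}

Subsection \ref{s2.1} relates potentials to Hausdorff content. The summed Harnack
inequality is proved in Subsection \ref{s2.2}. In Subsection \ref{s2.3} we turn it
into a way of moving $Lf$ off the set $K$.

\subsection{Potentials and Hausdorff Content}\label{s2.1}

By L. H\"ormander's theorem \cite{Ho}, $L$ and $L^*$ are hypoelliptic. Hence, by
G. B. Folland \cite[Theorem 2.1 and Corollary 2.8]{Fo}, there is a function
$\Gamma$, smooth on $\G\setminus\{0\}$ and homogeneous of degree $2-N$, such that
$LU\psi=UL\psi=-\psi$ for all $\psi\in C_c^\infty(\G)$. For a finite signed measure
$\mu$, write
\[
\Gamma(x,y):=\Gamma(y^{-1}x),\quad U\mu(x):=\int\Gamma(x,y)\,d\mu(y),\quad
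U^*\mu(y):=\int\Gamma(x,y)\,d\mu(x).
\]
By duality, $LU\mu=L^*U^*\mu=-\mu$. By homogeneity,
$|\Gamma(x,y)|\ls\rho(x,y)^{2-N}$, and applying one of $X_1,\dots,X_m$ in either
variable gives a kernel bounded by a multiple of $\rho(x,y)^{1-N}$. In particular,
\begin{equation}\label{eq-L1}
\int_{B(x,r)}\big(|U\mu|+|U^*\mu|\big)\ls r^2\|\mu\|.
\end{equation}

The spaces $\cP_j$ are invariant under translations, dilations and inversion. Both
$L$ and $L^*$ lower the homogeneous degree by two, so they annihilate $\cP_1$. It
follows that
\begin{equation}\label{eq-trivial}
|\langle Lf,\vp_{x,r}\rangle|\ls r^{N-2}\osc(f;B(x,r))\le r^d\omega_s(f,r).
\end{equation}
Integrating $\fint_{B(y,r)}|f|$ over $y\in B(x,t+r)$, we also get
\begin{equation}\label{eq-scales}
\|f\|_{(t)}\le2^N\|f\|_{(r)}\qquad\text{for }t\ge r.
\end{equation}

\begin{lem}\label{lem-taylor}
\begin{enumerate}
\item[{\rm(i)}] For each integer $j\ge0$ and each $x\ne0$, there is
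$P^j_x\in\cP_j$ with $L^*P_x^j=0$ and
\[
|\Gamma(x,y)-P_x^j(y)|\ls|y|^{j+1}|x|^{1-N-j}\qquad\text{for }|y|\le|x|/2.
\]
Its coefficients are continuous in $x$ and bounded outside every neighborhood of
$0$. The same holds for $\Gamma(y,x)$, with $L$ in place of $L^*$.
\item[{\rm(ii)}] If $h\in L^1(B(x,r))$ and $Lh=0$ in $B(x,r)$, then, for
$0<t\le r$,
\[
|h(x)|\ls\fint_{B(x,r)}|h|\quad\text{and}\quad
\osc(h;B(x,t))\ls(t/r)^2\osc(h;B(x,r)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $F$ smooth near $0$, let $\pi_jF$ be the sum of the terms of homogeneous degree
at most $j$ in its Taylor series at $0$. Then $F(y)-\pi_jF(y)=O(|y|^{j+1})$, with a
constant controlled by finitely many derivatives of $F$. If $L^*F=0$, then
$L^*\pi_jF=0$, because $L^*$ lowers the degree of each homogeneous term by exactly
two. Apply this to $F=\Gamma(x,\cdot)$, which is smooth on $\overline{B_{1/2}}$
uniformly for $|x|=1$. Homogeneity then gives (i) for all $x\neq0$.

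In (ii) we may take $B(x,r)=B_1$. The solutions form a closed subspace of
$L^1(B_1)$. By hypoellipticity and the closed graph theorem, it embeds continuously
in $C^\infty(B_1)$. This gives the first estimate, and also
$|h(y)-\pi_1h(y)|\ls|y|^2\int_{B_1}|h|$ on $B_{1/2}$. Replacing $h$ by $h-p$ with
$p\in\cP_1$ yields the second estimate for $t\le1/2$. For $t>1/2$ it is obvious.
\end{proof}

For a finite positive measure $\nu$, set
\[
\gamma_\nu(t):=\sup_{y\in\G}t^{-d}\nu(B(y,t)).
\]
We need two classical facts from geometric measure theory.

\begin{lem}\label{lem-frostman}
\begin{enumerate}
\item[{\rm(i)}] For every bounded open set $W$ there is a non-negative
$g\in C_c^\infty(W)$ with $\gamma_g\le1$ and $\Hd(W)\ls\int g$.
\item[{\rm(ii)}] Every Borel set of non-$\sigma$-finite $\cH^d$ measure contains
the compact support of a non-zero finite positive measure $\nu$ with
$\gamma_\nu(t)\to0$ as $t\to0$.
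\end{enumerate}
\end{lem}

\begin{proof}
By P. Assouad's theorem \cite{As}, the complete doubling space $(\G,\rho^{1/2})$ is
bi-Lipschitz equivalent to a closed subset of a Euclidean space. We may therefore
use Euclidean results, with the exponent $2d$.

Frostman's lemma for Borel sets (\cite[Chapter II]{Ca}, \cite[Theorem 8.8]{Mat})
gives a positive measure $\nu$ with compact support in $W$, $\gamma_\nu\le1$ and
$\Hd(W)\ls\|\nu\|$. Let $g$ be a smooth average of small left translates of $\nu$.
Left translations are isometries, so $g$ has the properties in (i).

In Euclidean space, an analytic set of non-$\sigma$-finite $\cH^{2d}$ measure has a
compact subset of non-$\sigma$-finite $\cH^{2d}$ measure, by R. O. Davies
\cite{Da}. This subset has positive Hausdorff measure for some gauge function that
is $o(t^{2d})$, by A. S. Besicovitch \cite{Be}; see also C. A. Rogers \cite{Ro}.
Frostman's lemma for this gauge \cite[Chapter II]{Ca} gives (ii).
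\end{proof}

\begin{lem}\label{lem-potential}
Let $\nu$ be a finite positive measure. Then, for all $x\in\G$ and $t>0$,
\[
\osc(U\nu;B(x,t))\ls t^s\sum_{i\ge1}2^{-i(2-s)}\gamma_\nu(2^it)
\ls t^s\sup\gamma_\nu.
\]
If $\gamma_\nu(t)\to0$ as $t\to0$, then $U\nu\in\lambda^s$.
\end{lem}

\begin{proof}
Take $x=0$. By \eqref{eq-L1}, the part of $\nu$ in $B_{2t}$ contributes
$\ls t^{2-N}\nu(B_{2t})$. By Lemma \ref{lem-taylor}(i) with $j=1$, the rest
contributes $\ls t^2\int_{|y|\ge2t}|y|^{-N}\,d\nu(y)$. Splitting this integral into
dyadic annuli gives the estimate. If $\gamma_\nu(t)\to0$, then $\gamma_\nu$ is
bounded, and the last assertion follows from dominated convergence and
\eqref{eq-L1}.
\end{proof}

The next lemma adapts the partition of unity of R. Harvey and J. Polking \cite{HP}.
We shall use the identity
\begin{equation}\label{eq-partition}
t^{-N}\int_\G\vp_{z,t}(y)\,dz=1,
\end{equation}
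which holds because $\vp_{z,t}(y)=\vp_{y,t}(z)$.

\begin{lem}\label{lem-cover}
Let $h\in\lambda^s$, $x\in\G$ and $r\in(0,1]$. If the balls $B(y_i,r_i)$ cover
$\supp\vp_{x,r}\cap\supp Lh$ and all $r_i\le r$, then
\[
|\langle Lh,\vp_{x,r}\rangle|\ls\sum_ir_i^d\,\omega_s(h,r_i).
\]
\end{lem}

\begin{proof}
By compactness we may assume that the cover is finite. For integers $l\ge0$, put
$t_l:=2^{-l}r$, $I_l:=\{i:t_l\le r_i<2t_l\}$ and
\[
A_l:=\bigcup_{i\in I_l}B(y_i,3t_l),\quad
\theta_l:=t_l^{-N}\int_{A_l}\vp_{z,t_l}\,dz,\quad
\psi_l:=\vp_{x,r}\,\theta_l\prod_{l'<l}(1-\theta_{l'}).
\]
Then $0\le\theta_l\le1$, $\theta_l=1$ on $B(y_i,r_i)$ for $i\in I_l$, and
$\theta_l=0$ outside $\bigcup_{i\in I_l}B(y_i,4t_l)$. The support of
$\vp_{x,r}-\sum_l\psi_l=\vp_{x,r}\prod_l(1-\theta_l)$ does not meet $\supp Lh$.
Hence $\langle Lh,\vp_{x,r}\rangle=\sum_l\langle Lh,\psi_l\rangle$.

We have $|X_j\theta_l|\ls t_l^{-1}$ for $1\le j\le m$, and
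$|L^*\theta_l|\ls t_l^{-2}$. Since $\sum_{l'\le l}t_{l'}^{-1}\le2t_l^{-1}$, the
Leibniz rule gives the same bounds for $\psi_l$ and for $\psi_l\vp_{z,t_l}$. As in
\eqref{eq-trivial},
\[
|\langle Lh,\psi_l\vp_{z,t_l}\rangle|\ls t_l^d\,\omega_s(h,t_l).
\]
The left side vanishes unless $z\in\bigcup_{i\in I_l}B(y_i,5t_l)$. Integrating in
$z$ and using \eqref{eq-partition}, we get
$|\langle Lh,\psi_l\rangle|\ls(\#I_l)\,t_l^d\,\omega_s(h,t_l)$. It remains to sum
over $l$.
\end{proof}

\subsection{Kato's Inequality and Substitute for Harnack's Inequality}\label{s2.2}

Fix a maximal $1$-separated set $Z\subset\G$ and a Borel partition
$\{E_z\}_{z\in Z}$ of $\G$ with $E_z\subset B(z,1)$. A ball of radius $R\ge1$
contains $\ls R^N$ points of $Z$. Put
\[
\|g\|_*:=\sum_{z\in Z}\|g\|_{L^\infty(E_z)}.
\]
This norm dominates those of $L^1$ and $L^\infty$. Since $\Gamma$ is the sum of an
integrable function and a function in $C_0(\G)$, the potential $U^*g$ is bounded
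and continuous when $\|g\|_*<\infty$. The following is our central estimate.

\begin{prop}[Summed Harnack inequality]\label{prop-harnack}
Let $a\ge1$, $\|g\|_*<\infty$ and $u:=U^*g$. Then
\[
\sum_{z\in Z}\Big(\sup_{B(z,a)}|u|-2\inf_{B(z,a)}|u|\Big)_+\ls\|g\|_*.
\]
\end{prop}

Two lemmas prepare the proof. The first is a global form of T. Kato's inequality
\cite{Ka}.

\begin{lem}\label{lem-kato}
Let $\mu$ be a finite signed measure and $u:=U^*\mu$. If $v=|u|$ or
$v=\min\{u,1\}$, then
\[
\Big|\int v\,L\psi\Big|\ls\|\mu\|\,\|\psi\|_\infty
\qquad\text{for all }\psi\in C_c^\infty(\G).
\]
\end{lem}

\begin{proof}
Suppose first that $\mu=g\in C_c^\infty(\G)$, so that $u$ is smooth. Let $\Theta$
be a smooth convex function on $\R$ with $\Theta(0)=0$ and $|\Theta'|\le1$. Then
\begin{equation}\label{eq-chain}
L^*\Theta(u)=\Theta'(u)L^*u+e,\qquad e:=\Theta''(u)\sum_{j=1}^m(X_ju)^2\ge0.
\end{equation}
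Since $L^*u=-g$, testing against $\chi_R$ and using \eqref{eq-L1} gives
\[
\int\chi_R\,e\le\|g\|_1+\int|u|\,|L\chi_R|\ls\|g\|_1.
\]
Letting $R\to\infty$, we obtain $\|L^*\Theta(u)\|_1\ls\|g\|_1$. The functions $|t|$
and $-\min\{t,1\}$ are uniform limits of such $\Theta$, which settles this case.

For general $\mu$, restrict $\mu$ to large balls and take smooth averages of small
left translates. Since $U^*$ commutes with left translations, this and
\eqref{eq-L1} give $g_i\in C_c^\infty(\G)$ with $\|g_i\|_1\le\|\mu\|$ and
$U^*g_i\to u$ in $L^1_{\rm loc}$. The inequality passes to the limit.
\end{proof}

\begin{lem}\label{lem-poly}
For every $a\ge1$ there is $R\ge a$ such that every $P\in\cP_2$ with $L^*P=0$
satisfies
\[
\sup_{B_a}|P|-2\inf_{B_a}|P|\ls\int|P|\,L\chi_R.
\]
\end{lem}

\begin{proof}
By \eqref{eq-chain} applied to $P$, the distribution $L^*|P|$ is a positive
measure. Hence $J_R(P):=\int|P|L\chi_R$ is non-negative, and $J_R(P)\le J_{2R}(P)$
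because $\chi_R\le\chi_{2R}$.

We claim that $P$ takes both signs unless it is constant. Otherwise we may assume
that $P\ge0$ and that its homogeneous part $Q\neq0$ of highest degree has degree
$1$ or $2$. Then $L^*Q=0$ and, by dilation, $Q\ge0$. A non-zero linear function is
not non-negative, so the degree is $2$. Thus $Q=q+\ell$, where $q$ is a quadratic
form in the coordinates of degree one and $\ell$ is linear in the coordinates of
degree two. From $Q\ge0$ we get $\ell=0$ and $q\ge0$. Regarding $X_j$ as vectors in
the Lie algebra, we have
\[
0=L^*q(0)=2\sum_{j=1}^mq(X_j).
\]
The vectors $X_1,\dots,X_m$ span the elements of degree one. Hence $q=0$, a
contradiction.

It follows that $L^*|P|\ne0$ when $P$ is not constant. Indeed, if $L^*|P|=0$, then
$|P|$ is smooth by hypoellipticity. But on a suitable line $P$ is a polynomial of
one variable that changes sign, and the absolute value of such a polynomial is not
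$C^\infty$.

Now consider the compact set
\[
\Sigma:=\Big\{P\in\cP_2:\ L^*P=0,\ \sup_{B_a}|P|=1,\ \inf_{B_a}|P|\le1/2\Big\}.
\]
It contains no constant. It is therefore covered by the increasing open sets
$\{J_{2^i}>0\}$, $i\ge1$. So there are $R\ge a$ and $c>0$ with $J_R\ge c$ on
$\Sigma$. If the left side of the asserted inequality is positive, a multiple of
$P$ lies in $\Sigma$, and the inequality follows. If it is not positive, we use
$J_R\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-harnack}]
Let $R$ be given by Lemma \ref{lem-poly}. For $z\in Z$, put
\[
e_z:=\sum_{w\in Z}(1+\rho(z,w))^{-N-1}\|g\|_{L^\infty(E_w)},\qquad
P_z:=\int_{|x|\ge4R}P_x^2\,g(zx)\,dx,
\]
with $P_x^2$ as in Lemma \ref{lem-taylor}(i). Then $\sum_ze_z\ls\|g\|_*$,
$P_z\in\cP_2$ and $L^*P_z=0$. Since $u(zy)=\int\Gamma(x,y)g(zx)\,dx$, for
$y\in B_{2R}$ we have
\[
|u(zy)-P_z(y)|\ls\|g\|_{L^\infty(B(z,4R))}
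+\int_{|x|\ge4R}|x|^{-N-1}|g(zx)|\,dx\ls e_z.
\]
We may thus replace $P_z(y)$ by $u(zy)$ on both sides of Lemma \ref{lem-poly}. This
gives
\[
D_z:=\sup_{B(z,a)}|u|-2\inf_{B(z,a)}|u|\le C_1\int|u|\,L\chi_{z,R}+C_2e_z,
\]
with $C_1$ and $C_2$ independent of $z$ and $g$. For a finite set $F\subset Z$, the
function $\psi:=\sum_{z\in F}\chi_{z,R}$ satisfies $\|\psi\|_\infty\ls1$. By Lemma
\ref{lem-kato},
\[
\sum_{z\in F}D_z\le C_1\int|u|\,L\psi+C_2\sum_{z\in F}e_z\ls\|g\|_*.
\]
Taking the supremum over $F$ proves the proposition.
\end{proof}

\begin{rem}
No estimate of the form $\sup|u|\le C\inf|u|$ holds on the individual balls, even
when $g\ge0$ and the balls are far from $\supp g$. For the heat operator and a
non-zero $g\ge0$ with compact support, $u$ is positive below a horizontal
hyperplane and vanishes above it.
\end{rem}

\subsection{Sweeping and Substitute for the Matching of Moments}\label{s2.3}

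For $r>0$, let $Z_r:=\delta_rZ$. Denote the dilated cells by
$E_z^r\subset B(z,r)$, $z\in Z_r$. Here is the dual form of Proposition
\ref{prop-harnack}. The bound does not depend on the number of balls.

\begin{prop}[Sweeping]\label{prop-sweep}
Let $a\ge1$ and $r,\eta>0$, and let $F\subset Z_r$ be finite. For $z\in F$, let
$\sigma_z$ and $\nu_z$ be integrable functions that vanish outside $B(z,ar)$ and
satisfy
\[
\nu_z\ge0,\qquad\|\sigma_z\|_1\le\|\nu_z\|_1\le\eta\,r^{N-2}.
\]
Then there are numbers $c_z\in[-2,2]$ such that
\[
\Big\|\sum_{z\in F}(U\sigma_z-c_zU\nu_z)\Big\|_{(r)}\ls\eta.
\]
\end{prop}

\begin{proof}
By dilation and linearity we may assume that $r=\eta=1$. Let $Y$ be the $c_0$-sum
of the spaces $L^1(E_w)$, $w\in Z$, viewed as a space of functions on $\G$. Its
norm is equivalent to $\|\cdot\|_{(1)}$, and its dual is the space of all $g$ with
$\|g\|_*<\infty$. The functions $U\sigma_z$ and $U\nu_z$ are locally integrable and
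tend to zero at infinity, so they lie in $Y$. Hence
\[
\mathcal C:=\Big\{\sum_{z\in F}(U\sigma_z-c_zU\nu_z):\ |c_z|\le2\Big\}
\]
is a compact convex subset of $Y$. Let $D$ be its distance from $0$. By the
Hahn--Banach theorem, there is $g$ with $\|g\|_*\le1$ and $\int vg\ge D$ for all
$v\in\mathcal C$. Put $u:=U^*g$ and choose
$c_z:=2\operatorname{sign}\int u\nu_z$. Fubini's theorem gives
\[
D\le\sum_{z\in F}\Big(\Big|\int u\sigma_z\Big|-2\Big|\int u\nu_z\Big|\Big).
\]
The ball $B(z,a)$ is connected and $u$ is continuous. So either $u$ has a zero in
this ball or it has constant sign there. In both cases
$|\int u\nu_z|\ge\|\nu_z\|_1\inf_{B(z,a)}|u|$. Therefore
\[
D\le\sum_{z\in F}\|\nu_z\|_1\Big(\sup_{B(z,a)}|u|-2\inf_{B(z,a)}|u|\Big)\ls1,
\]
by $\|\nu_z\|_1\le1$ and Proposition \ref{prop-harnack}.
\end{proof}

We shall apply this to a regularization of $-Lf$. For a compactly supported
$f\in L^1(\G)$, define $b_r\in C_c^\infty(\G)$ by
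\begin{equation}\label{eq-b}
b_r(x):=-r^{-N}\langle Lf,\vp_{x,r}\rangle.
\end{equation}
On a non-commutative group this regularization does not commute with $L$, so the
following lemma needs an argument.

\begin{lem}\label{lem-reg}
\begin{enumerate}
\item[{\rm(i)}] If $f\in C_c(\G)$, then $\|f-Ub_r\|_\infty\to0$ as $r\to0$.
\item[{\rm(ii)}] If $f\in\lambda^s$ has compact support, then
$r^{-s}\|f-Ub_r\|_{(r)}\to0$ as $r\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\kappa(y):=(L^*\vp)(y^{-1})$, $\Psi:=-U\kappa$ and
$\Psi_r:=r^{-N}\Psi\circ\delta_{1/r}$. By Fubini's theorem and homogeneity,
\[
Ub_r(x)=f*\Psi_r(x):=\int f(y)\Psi_r(y^{-1}x)\,dy.
\]
We claim that
\begin{equation}\label{eq-Psi}
|\Psi(x)|\ls(1+|x|)^{-N-2},\qquad\int\Psi p=p(0)\quad\text{for }p\in\cP_1.
\end{equation}
Since $\vp$ is even, $\int\vp p=p(0)$ for $p\in\cP_1$. For $q\in\cP_3$ and
$\check q(y):=q(y^{-1})$, it follows that
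\[
\int\kappa q=\int\vp\,L\check q=L\check q(0)=L^*q(0).
\]
In particular, $\int\kappa P_x^3=0$, and Lemma \ref{lem-taylor}(i) gives the decay
in \eqref{eq-Psi}. Next, $L\Psi=\kappa$, so $\int\Psi L^*(\chi_Rq)=L^*q(0)$ for
$R\ge1$. The function $L^*(\chi_Rq)-\chi_RL^*q$ is $O(R)$ and vanishes outside
$B_{2R}\setminus B_R$. Letting $R\to\infty$, we get $\int\Psi L^*q=L^*q(0)$.
Finally, $L^*\cP_3=\cP_1$. Indeed, if $\ell\ne0$ is homogeneous of degree one, then
$c:=\sum_{j=1}^m(X_j\ell)^2$ is a positive constant, $L^*\ell^2=2c$ and
$L^*\ell^3=6c\,\ell$. This proves \eqref{eq-Psi}, and (i) follows at once.

For (ii), let $\eps(t):=t^{-s}\sup_y\osc(f;B(y,t))$. This function is bounded, by
\eqref{eq-scales}, and tends to $0$ as $t\to0$. Fix $x$, put $B^i:=B(x,2^ir)$, and
let $p_i\in\cP_1$ attain $\osc(f;B^i)$. For $1\le i\le l$,
\[
\sup_{B^l}|p_i-p_{i-1}|\ls2^{l-i}\fint_{B^{i-1}}|p_i-p_{i-1}|
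\ls2^{l-i}(2^ir)^s\eps(2^ir).
\]
Hence $\fint_{B^l}|f-p_0|\ls\sum_{i=0}^l2^{l-i}(2^ir)^s\eps(2^ir)$. By
\eqref{eq-Psi}, $p_0*\Psi_r=p_0$ and
\[
\fint_{B^0}|f-f*\Psi_r|\ls\sum_{l\ge0}2^{-2l}\fint_{B^l}|f-p_0|
\ls r^s\sum_{i\ge0}2^{-i(2-s)}\eps(2^ir).
\]
The last sum does not depend on $x$ and tends to $0$ with $r$.
\end{proof}

\section{Proofs of Theorem \ref{thm-A} and Theorem \ref{thm-U}}\label{s3}

Both sufficiency proofs use the same construction, which we describe first. Let
$f\in L^1(\G)$ have compact support, and let $k\ge1$, $a:=k+1$ and $r>0$. With
$b_r$ as in \eqref{eq-b}, put
\[
\sigma_z:=b_r\mathbf 1_{E_z^r},\qquad W_z:=B(z,ar)\setminus K
\qquad(z\in Z_r).
\]
The set $F$ of all $z$ with $\|\sigma_z\|_1>0$ is finite. Moreover,
\begin{equation}\label{eq-sigma}
\|\sigma_z\|_1\le\sup_{x\in B(z,r)}|\langle Lf,\vp_{x,r}\rangle|,\qquad
B(x,kr)\setminus K\subset W_z\ \text{ for }x\in B(z,r).
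\end{equation}
Suppose that, for each $z\in F$, we have a non-negative $\nu_z\in C_c^\infty(W_z)$
with $\|\nu_z\|_1=\|\sigma_z\|_1\le\eta r^{N-2}$. Then Proposition \ref{prop-sweep}
gives $c_z\in[-2,2]$ such that
\begin{equation}\label{eq-h}
h_r:=\sum_{z\in F}c_zU\nu_z\qquad\text{satisfies}\qquad\|Ub_r-h_r\|_{(r)}\ls\eta.
\end{equation}
The function $h_r$ is smooth and solves $Lh_r=0$ near $K$. It belongs to
$\lambda^s$ by Lemma \ref{lem-potential}, because each $\nu_z$ is bounded and
$d<N$. For a given $x\in\G$, we split
\begin{equation}\label{eq-split}
h_r=h'+h'',
\end{equation}
where $h'$ consists of the terms with $\rho(z,x)<(a+1)r$. The number of these terms
is $\ls1$, and $Lh''=0$ in $B(x,r)$.

\begin{proof}[Proof of Theorem \ref{thm-A}]
The implication (ii)$\Rightarrow$(iii) is clear.

We prove (i)$\Rightarrow$(ii), without using that $f$ has compact support. Both
sides of (ii) are continuous on $\lambda^s$, so we may assume that $Lf=0$ near $K$.
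Let the balls $B(y_i,t_i)$ cover $B(x,r)\setminus K$. If all $t_i\le r$, we use
Lemma \ref{lem-cover}. If some $t_i>r$, we use \eqref{eq-trivial}. In both cases
$|\langle Lf,\vp_{x,r}\rangle|\ls\omega_s(f,r)\sum_it_i^d$, and (ii) follows.

The implication (iii)$\Rightarrow$(i) takes three steps. Below, $r\le1$ always
belongs to the sequence $\{r_j\}$.

\emph{Step 1) Approximation at scale $r$.} By \eqref{eq-sigma}, (iii) and
\eqref{eq-trivial},
\[
\|\sigma_z\|_1\le A\,\Hd(W_z)\qquad\text{and}\qquad
\|\sigma_z\|_1\ls\omega_s(f,r)\,r^s\,r^{N-2}.
\]
By the first bound and Lemma \ref{lem-frostman}(i), there are non-negative
$\nu_z\in C_c^\infty(W_z)$ with $\|\nu_z\|_1=\|\sigma_z\|_1$ and
$\gamma_{\nu_z}\ls A$. By the second bound, \eqref{eq-h} and Lemma
\ref{lem-reg}(ii),
\[
\tau(r):=r^{-s}\|f-h_r\|_{(r)}\to0\qquad\text{as }r\to0.
\]

\emph{Step 2) A bound below scale $r$.} Fix $x$ and use \eqref{eq-split}. By Lemma
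\ref{lem-potential}, $\osc(h';B(x,t))\ls At^s$ for all $t>0$. Writing
$h''=f-(f-h_r)-h'$, we get
\[
\osc(h'';B(x,r))\ls\big(\omega_s(f,r)+\tau(r)+A\big)r^s.
\]
By Lemma \ref{lem-taylor}(ii) and $s<2$, the same bound holds with $B(x,t)$ and
$t^s$ in place of $B(x,r)$ and $r^s$, for every $t\le r$. Hence there is
$M<\infty$, independent of $r$, such that $\omega_s(f-h_r,r)\le M$.

\emph{Step 3) Averaging over scales.} Put
\[
\Omega_r(t):=t^{-s}\sup_{x\in\G}\osc(f-h_r;B(x,t)).
\]
For $t\le r$ we have $\Omega_r(t)\le M$. For $t\ge r$ we have
$\Omega_r(t)\le2^N\tau(r)$ by \eqref{eq-scales}, which also gives
$\|f-h_r\|_{(1)}\le2^N\tau(r)$. For fixed $r$, $\Omega_r(t)\to0$ as $t\to0$, because
$f-h_r\in\lambda^s$.

Given $\eps>0$, choose successively $\varrho_1>\varrho_2>\cdots$ from the sequence
$\{r_j\}$ so that $2^N\tau(\varrho_i)\le\eps$ and $\Omega_{\varrho_i}(t)\le\eps$
for $t\le\varrho_{i+1}$. Then $\Omega_{\varrho_i}(t)>\eps$ is possible only for
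$t\in(\varrho_{i+1},\varrho_i)$, and these intervals are disjoint. Consequently,
for every $n\ge1$,
\[
\Big\|f-\frac1n\sum_{i=1}^nh_{\varrho_i}\Big\|_{\lambda^s}\le2\eps+\frac Mn.
\]
Each of these averages solves the equation near $K$. Thus $f\in H_s(K)$.
\end{proof}

For Theorem \ref{thm-U} we need to know that signed densities give the same
capacity as positive ones, up to a constant. Note first that
\begin{equation}\label{eq-capball}
\capa(B(x,r))\ls r^{N-2},
\end{equation}
because $\int g=-\int Ug\,L^*\chi_{x,r}$ for $g\in C_c^\infty(B(x,r))$.

\begin{lem}\label{lem-signed}
If $W$ is bounded and open and $S\in C_c^\infty(W)$, then
$|\int S|\ls\|US\|_\infty\capa(W)$.
\end{lem}

\begin{proof}
We may assume that $W\ne\emptyset$, so that $0<\capa(W)<\infty$. Every element of
the convex set
\[
\Big\{Ug:\ 0\le g\in C_c^\infty(W),\ \int g=1\Big\}\subset C_0(\G)
\]
has norm at least $1/\capa(W)$. By the Hahn--Banach theorem, there is a signed
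measure $\mu$ with $\|\mu\|\le\capa(W)$ and $\int Ug\,d\mu\ge1$ for all these $g$.
Hence $U^*\mu\ge1$ almost everywhere on $W$, and $v:=\min\{U^*\mu,1\}$ equals $1$
almost everywhere on $W$.

At infinity, $US=O(|x|^{2-N})$ and $X_jUS=O(|x|^{1-N})$ for $1\le j\le m$. So, for
large $R$, the function $L(\chi_RUS)+S$ is $O(R^{-N})$ and is supported in
$B_{2R}$. Since $|v|\le|U^*\mu|$, \eqref{eq-L1} gives
\[
\int v\,L(\chi_RUS)=-\int S+O(R^{2-N}).
\]
By Lemma \ref{lem-kato}, the absolute value of the left side is
$\ls\|\mu\|\,\|US\|_\infty$. Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-U}]
Again (ii)$\Rightarrow$(iii) is clear.

Assume (i), and let $\eps>0$. There is a solution $h$ in an open set $O\supset K$
with $|f-h|<\eps$ on $K$ and, after shrinking $O$, on all of $O$. Take
$f_1\in C_c^\infty(\G)$ with $|f-f_1|<\eps$, and $\zeta\in C_c^\infty(O)$ with
$0\le\zeta\le1$ and $\zeta=1$ near $K$. The function $\zeta h+(1-\zeta)f_1$ is
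smooth, solves the equation near $K$, and is within $\eps$ of $f$ on $\G$. Hence it
suffices to prove (ii) when $f$ is smooth and $Lf=0$ near $K$.

Put $\phi:=\vp_{x,r}$ and $w:=f-f(x)$. Then $S:=\phi Lf$ belongs to
$C_c^\infty(B(x,r)\setminus K)$, and
\[
S=L(\phi w)-2\sum_{j=1}^mX_j(wX_j\phi)+wL^*\phi.
\]
Apply $U$ and move $X_j$ onto the kernel. For every $\xi\in\G$ this gives
\[
|US(\xi)|\ls\omega(f,r)\Big(1+\int_{B(x,r)}
\Big[\frac{\rho(\xi,y)^{1-N}}{r}+\frac{\rho(\xi,y)^{2-N}}{r^2}\Big]\,dy\Big)
\ls\omega(f,r).
\]
Lemma \ref{lem-signed} now yields (ii).

Assume (iii), and let $r=r_j$. By \eqref{eq-sigma} and \eqref{eq-capball},
\[
\|\sigma_z\|_1\le\eps_j\capa(W_z)\ls\eps_jr^{N-2}.
\]
By the definition of the capacity, there are non-negative
$\nu_z\in C_c^\infty(W_z)$ with $\|\nu_z\|_1=\|\sigma_z\|_1$ and
$\|U\nu_z\|_\infty\le2\eps_j$. Let $h_r$ be as in \eqref{eq-h}, so that
$\|Ub_r-h_r\|_{(r)}\ls\eps_j$. Fix $x$ and use \eqref{eq-split}. Then
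$\|h'\|_\infty\ls\eps_j$. Lemma \ref{lem-taylor}(ii), applied to $h''-f(x)$, gives
\[
|h_r(x)-f(x)|\ls\eps_j+\fint_{B(x,r)}|h_r-f(x)|
\ls\eps_j+\|f-Ub_r\|_\infty+\omega(f,r).
\]
By Lemma \ref{lem-reg}(i), $h_{r_j}\to f$ uniformly on $\G$, which proves (i).
\end{proof}

\section{Proof of Theorem \ref{thm-B}}\label{s4}

The link between Theorems \ref{thm-A} and \ref{thm-B} is the following covering
lemma. It is a form of the instability of Hausdorff content, familiar from the
elliptic theory; compare \cite{MO,MNOV}.

\begin{lem}\label{lem-density}
Let $B$ be a ball, and let the balls $B(y_i,r_i)$ cover $B\setminus K$, with
$\sum_ir_i^d<\infty$. Then the set
\[
D:=B\setminus\Big(K^\circ\cup\cT_d(K)\cup\bigcup_iB(y_i,2r_i)\Big)
\]
has $\cH^d$ measure zero.
\end{lem}

\begin{proof}
We have $D\subset\partial K\setminus\cT_d(K)$. It therefore suffices to show that
$\Hd(D_\eta)=0$ for every $\eta>0$, where
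\[
D_\eta:=\Big\{y\in D:\ \limsup_{t\to0}t^{-d}\Hd(B(y,t)\setminus K)>\eta\Big\}.
\]
Let $\eps>0$. For $y\in D_\eta$, choose $t_y<\eps$ with $B(y,t_y)\subset B$ and
$\Hd(B(y,t_y)\setminus K)>\eta t_y^d$. If $B(y_i,r_i)$ meets $B(y,t_y)$, then
$2r_i\le\rho(y,y_i)<t_y+r_i$. Hence $r_i<t_y$ and $y_i\in B(y,2t_y)$. It follows
that
\[
\eta\,t_y^d\le\sum_{i:\ r_i<\eps,\ y_i\in B(y,2t_y)}r_i^d.
\]
By the Vitali covering lemma, there is a disjoint subfamily of the balls
$B(y,2t_y)$ whose fivefold enlargements cover $D_\eta$. Therefore
\[
\Hd(D_\eta)\le10^d\eta^{-1}\sum_{r_i<\eps}r_i^d,
\]
and the right side tends to $0$ with $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Assume (ii), and let $f\in\lambda^s$ have compact support and satisfy $Lf=0$ in
$K^\circ$. Fix $x\in\G$ and $r\in(0,1]$. Let the balls $B(y_i,r_i)$ cover
$B(x,r)\setminus K$, with $\sum_ir_i^d<\infty$. By Theorem \ref{thm-A}, it suffices
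to show that
\begin{equation}\label{eq-goal}
|\langle Lf,\vp_{x,r}\rangle|\ls\omega_s(f,r)\sum_ir_i^d.
\end{equation}
By \eqref{eq-trivial}, we may assume that all $r_i\le r/2$. By (ii) and Lemma
\ref{lem-density}, the balls $B(y_i,2r_i)$ cover $B(x,r)\setminus K^\circ$ except
for countably many sets of finite $\cH^d$ measure. Let $\eps>0$. Since
$\omega_s(f,t)\to0$, the $l$-th of these sets can be covered by balls of radii
$t_{l,i}\le r$ with $\sum_it_{l,i}^d\,\omega_s(f,t_{l,i})<2^{-l}\eps$. All these
balls together cover $B(x,r)\cap\supp Lf$. Applying Lemma \ref{lem-cover} and
letting $\eps\to0$, we obtain \eqref{eq-goal}.

Conversely, assume (i), and suppose that (ii) fails. Put
\[
m(y,t):=\inf_{t'>t}\Hd(B(y,t')\setminus K).
\]
This function is upper semicontinuous in $y$, and
\[
\cT_d(K)=\Big\{y\in\partial K:\ \lim_{l\to\infty}2^{ld}m(y,2^{-l})=0\Big\}.
\]
Thus $\cT_d(K)$ is a Borel set. Let $\nu$ be the measure on it given by Lemma
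\ref{lem-frostman}(ii). By Egorov's theorem, after restricting $\nu$ to a compact
set we may assume that
\begin{equation}\label{eq-egorov}
\lim_{t\to0}\,\sup_{y\in E}t^{-d}m(y,t)=0,\qquad E:=\supp\nu\ne\emptyset.
\end{equation}

Fix $y_0\in E$. For $\varrho\in(0,1)$, let $\nu'$ be the restriction of $\nu$ to
$B(y_0,\varrho)$, and put
\[
M:=\sup\{t^{-d}\nu'(B(y,t)):\ y\in E,\ t>0\}\in(0,\infty).
\]
No ball with $t>\varrho$ gives a larger quotient than $B(y_0,\varrho)$. Hence there
are $y\in E$ and $t\le\varrho$ with
\begin{equation}\label{eq-dense}
\nu'(B(y,t))\ge Mt^d/2.
\end{equation}
Also $\gamma_{\nu'}\le\min\{2^dM,\gamma_\nu\}$. By Lemma \ref{lem-potential},
$U\nu'\in\lambda^s$ and $\omega_s(U\nu',1)\ls M$.

Choose $R$ with $K\subset B_R$. The function $\chi_RU\nu'$ has compact support,
equals $U\nu'$ near $K$ and is smooth off $K$, so it lies in $\lambda^s$. It solves
the equation in $K^\circ$, because $E\subset\partial K$. By (i), it belongs to
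$H_s(K)$. So does $U\nu'$, since the difference lies in $\lambda^s$ and vanishes
near $K$. We now use \eqref{eq-partition} and the implication
(i)$\Rightarrow$(ii) of Theorem \ref{thm-A}, which did not require compact support:
\[
\nu'(B(y,t))\le t^{-N}\int_{B(y,2t)}|\langle LU\nu',\vp_{z,t}\rangle|\,dz
\ls M\,m(y,3t).
\]
Together with \eqref{eq-dense}, this gives $t^d\ls m(y,3t)$, with a constant
independent of $\varrho$. For small $\varrho$, this contradicts \eqref{eq-egorov}.
\end{proof}

\section{Applications}\label{s5}

We say that $K$ has the \emph{$\lambda^s$ approximation property for $L$} if
condition (i) of Theorem \ref{thm-B} holds. We draw three consequences of its
metric description.

\subsection{Nowhere Dense Sets}

When $K$ has no interior, the approximation property says that every compactly
supported $f\in\lambda^s$ is approximable. In this case, sets of Haar measure zero
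can be ignored.

\begin{cor}\label{cor-nowhere}
For a compact set $K$ with $K^\circ=\emptyset$, the conditions below are
equivalent:
\begin{enumerate}
\item[{\rm(i)}] $K$ has the $\lambda^s$ approximation property for $L$;
\item[{\rm(ii)}] $\cT_d(K)$ has Haar measure zero;
\item[{\rm(iii)}] $\Hd(B(x,r)\setminus K)\ge2^{-d}r^d$ for all $x\in\G$ and $r>0$.
\end{enumerate}
In particular, every compact set of Haar measure zero has this property for all
$s\in[0,2)$.
\end{cor}

\begin{proof}
Since $d<N$, Theorem \ref{thm-B} shows that (i) implies (ii). Assume (ii), and let
the balls $B(y_i,r_i)$ cover $B(x,r)\setminus K$, with $\sum_ir_i^d<\infty$. By
Lemma \ref{lem-density}, the doubled balls cover almost all of $B(x,r)$. Hence
\[
r^N\le2^N\sum_ir_i^N\le2^N\Big(\sum_ir_i^d\Big)^{N/d},
\]
which gives (iii). Finally, (iii) implies that $\cT_d(K)$ is empty, and (i) follows
from Theorem \ref{thm-B}.
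\end{proof}

\subsection{Invariance and the Heat Equation}

Condition (ii) of Theorem \ref{thm-B} does not mention the operator, and
bi-Lipschitz maps change Hausdorff contents and measures by bounded factors. This
gives the next result.

\begin{cor}\label{cor-invariance}
The compact sets with the $\lambda^s$ approximation property are the same for all
operators \eqref{eq-L} on a given homogeneous group. They are preserved by the
bi-Lipschitz homeomorphisms of $(\G,\rho)$. In particular, they are the same for
the forward and the backward heat equation.
\end{cor}

On cylinders, caloric approximation reduces to harmonic approximation.

\begin{cor}\label{cor-cylinder}
Let $n\ge3$ and $s\in[0,2)$, and let $K_0\subset\R^n$ be compact. Then
$K:=K_0\times[0,1]$ has the $\lambda^s$ approximation property for the heat
operator if and only if $K_0$ has it for the Laplacian.
\end{cor}

\begin{proof}
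Put $d_0:=n-2+s$ and $d:=d_0+2$. On $\R^{n+1}$ we may use the norm
$\max\{|x|,|t|^{1/2}\}$. Its balls of radius $r$ are products $B\times I$ with
$|I|=2r^2$. For an open set $W\subset B$, the content $\Hd(W\times I)$ is
comparable to $r^2\cH^{d_0}_\infty(W)$. For the upper bound, note that if $B_i$ has
radius $r_i\le r$, then $B_i\times I$ is covered by $\ls(r/r_i)^2$ parabolic balls
of radius $r_i$. For the lower bound, use the measure $g(x)\,dx\,dt$, with $g$ from
Lemma \ref{lem-frostman}(i) on $\R^n$. Points with $t\in\{0,1\}$ are not thin, so
\[
\cT_d(K)=\cT_{d_0}(K_0)\times(0,1).
\]
If $\cT_{d_0}(K_0)$ has $\sigma$-finite $\cH^{d_0}$ measure, the same covering
shows that this product has $\sigma$-finite $\cH^d$ measure. If not, let $\nu$ be
given by Lemma \ref{lem-frostman}(ii). The measure $\nu\times dt$ gives mass
$o(r^d)$, uniformly, to balls of radius $r$. It therefore vanishes on sets of
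$\sigma$-finite $\cH^d$ measure, but it does not vanish on $\cT_d(K)$. The
conclusion follows from Theorem \ref{thm-B}, applied to both operators.
\end{proof}

\end{document}
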